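\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\G{\mathbf{G}}
\def\P{\mathbf{P}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\pr{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\def\pf{\par\smallskip\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}\textbf{\thepara\ #1}\ }
\newcommand{\sectioning}[1]{\par\bigskip\refstepcounter{section}%
  \textbf{\thesection. #1}\par\nopagebreak}

\begin{document}

{\footnotesize\noindent Running head: Degenerations of restrained actions

\noindent Math.\ Subj.\ Class.: 14H10, 14H30, 14H37}

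\vspace{1.5cm}

\begin{center}
{\Large On a degeneration theorem for restrained\\[1mm] group actions on curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent{\small\textbf{Abstract.} Cornelissen and Kato asserted that a
restrained (weakly ramified) Galois cover of curves with large enough wild
inertia at some point degenerates, with fixed branch locus, into rational
curves and restrained covers. In this generality the assertion is false in
every characteristic $p>0$; the smallest of our counterexamples has genus $10$.
We give a short proof that an equivariant degeneration with fixed branch locus
always exists. We also prove by Artin--Schreier theory that it can be given the
asserted shape, with two constants corrected, whenever the inertia group meets
a normal $p$-subgroup non-trivially.}

\bigskip

\textbf{Introduction.}

\medskip

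Fix an algebraically closed field $k$ of characteristic $p>0$. Let
$\pi\colon X\to Y$ be a Galois cover of smooth connected projective
$k$-curves, with group $G$ and branch locus $B$. Assume that $\pi$ is
\textsl{restrained}: its second ramification groups are trivial. The stabiliser
of a point $x\in X$ then has the form
$$G_x=H\rtimes\Z/n,\qquad |H|=q^d,\qquad \F_q=\F_p(\mu_n),$$
and $(n,d)$ is called the \textsl{type} of $x$. We fix a point $x$ with
$d\geq2$ and put $y=\pi(x)$.

The main theorem (Satz A) of \textsc{Cornelissen} and \textsc{Kato} \cite{CK}
concerns degenerations of such a cover.\footnote{Statements and numbering refer
to the arXiv text. We have not been able to compare it with the journal
version \cite{CK2}.} By a \textsl{family} we mean a smooth connected
quasi-projective curve $S$ with two points $0\neq\infty$, a flat projective
$S$-curve $\X$ with an action of $G$, and the quotient map
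$\Pi\colon\X\to\Y=\X/G$. The \textsl{inertia group} of a curve in $\X$ is its
pointwise stabiliser. Call $\pi$ \textsl{exceptional} if $X=Y=\P^1$ and $G=H$.
The properties in question are these.

\smallskip

(i) $\Pi_\infty\cong\pi$.

(ii) Over $S-\{0\}$ the curve $\Y$ is constant with fibre $Y$. For $s\neq0$,
$\Pi_s$ is a $G$-cover of smooth curves with branch locus $B$, and its
completion above each $b\neq y$ is isomorphic to that of $\pi$.

(iii) $\Y$ is a blow-up of $Y\times S$ with centre supported at $(y,0)$, and
$\Y_0$ consists of $Y$ and a projective line $E$ crossing at $y$. The
components of $\X_0$ above $E$ (\textsl{vertical} curves) are projective lines,
and those above $Y$ (\textsl{horizontal} curves) are restrained covers of $Y$.
Each vertical curve crosses the horizontal ones transversally in $q$ points.

(iv) The inertia groups of the vertical curves have order $q^{d-1}$. Those of
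the horizontal curves are trivial.

(v) Unless $\pi$ is exceptional, the ramification points of the $\Pi_s$,
$s\neq0$, extend to sections that make $\X$ a stable pointed curve over $S$.

\smallskip

\noindent Satz A says that a family with (i)--(v) always exists. It has $p$ in
place of $q$ in (iii) and $nq^d/p$ in place of $q^{d-1}$ in (iv). For $n=1$
these are the same numbers. For $n>1$ the printed inertia order is impossible
(\ref{remarks}).

We do not prove Satz A as stated, because it is false, even for $n=1$ and even
with corrected constants. What we prove is the following.

\medskip

\textbf{Theorem A.} \textsl{Let $\pi$ be restrained, and let $x$ have type
$(n,d)$ with $d\geq2$.}

\textsl{(a) There is a family with (i), (ii) and (v) whose fibre $\X_0$ is
singular.}

\textsl{(b) If $G_x\cap N\neq1$ for some normal $p$-subgroup $N$ of $G$, there
is a family with all of (i)--(v).}

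\medskip

Part (b) applies, for instance, whenever $G$ has a normal Sylow $p$-subgroup.
Its hypothesis cannot simply be omitted, for any type:

\medskip

\textbf{Theorem B.} \textsl{For every $n$ prime to $p$ and every $d\geq2$ there
is a restrained Galois cover of $\P^1$, with two branch points and a point $x$
of type $(n,d)$, that lies in no family with (i)--(v). This remains true if $q$
and $q^{d-1}$ in (iii) and (iv) are replaced by any positive multiples of $p$.}

\medskip

The proof of Theorem A uses no result of \cite{CK}. It dispenses with the
\textsc{Katz--Gabber} theorem, moduli of flags and their invariant theory,
equivariant deformation functors, and \textsc{Artin} approximation. Part (b)
rests on one explicit equation and the Artin--Schreier sequence. Part (a) uses
the same equation, \textsc{Grothendieck}'s existence theorem and the stable
reduction theorem.

Several ideas are borrowed. The canonical form \ref{canonical}(a) is
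\cite[1.18]{CK} with a different proof, and our local family is that of
\cite[3.9--3.10]{CK} in other coordinates. Proposition \ref{global} is a variant
of \textsc{Harbater}'s local--global principle for $p$-groups
\cite[Prop.~2.7]{Ha}, which \textsc{Zhang} \cite{Zh} extended to cyclic-by-$p$
groups. Step \ref{patch} is an instance of formal patching (see \cite{HS}).
\textsc{Pries} \cite{Pr} used patching to deform wild covers with fixed branch
locus, and affine local moduli to force their degeneration; part (a) follows
that strategy. The curves in Theorem B are generalised Fermat curves (see
\cite{HKLP}). For tame covers with moving branch points, examples without a good
degeneration were found by \textsc{Bouw} \cite{Bo}. The obstruction there is a
drop in $p$-rank, whereas here it is tame ramification at the nodes.

Section \ref{s1} puts restrained extensions in canonical form. Section \ref{s2}
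constructs the local family, and Section \ref{s3} shows how to globalise it in
case (b). Theorem A is proved in Section \ref{s4}. Section \ref{s5}, which needs
only \ref{canonical}(a), proves Theorem B and locates the gap in \cite{CK}.

\sectioning{Restrained extensions}\label{s1}

\para{Notation.} Let $K=k((z))$, and let $L/K$ be a restrained Galois extension
with group $\Gamma$, wild inertia group $H$ and $n=[\Gamma:H]$. Put
$\F_q=\F_p(\mu_n)$ and $\wp(f)=f^q-f$. For a finite $\F_q$-subspace
$V\subset k$, the polynomial $P_V(w)=\prod_{a\in V}(w-a)$ is $\F_q$-linear.

\para{Proposition}\label{canonical}(Canonical form). \textsl{(a) There are
$\eta\in L$ with a simple pole and a finite $\F_q$-subspace $V\subset k$ such
that $\Gamma$ is the group of substitutions}
$$\eta\mapsto\zeta\eta+a\qquad(\zeta\in\mu_n,\ a\in V).$$

\textsl{(b) Let $\eta'\in L$ be any element with a simple pole. Up to
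$K$-isomorphism, $L$ is determined by $n$, the set of residue classes of the
elements $\sigma\eta'-\eta'$ for $\sigma\in H$, and the residue class of
$z\,(\eta')^{|\Gamma|}$.}

\pf (a) Write $L^H=k((1/v))$ with $v^n=1/z$. The group $H$ is elementary abelian
and has no ramification break other than $1$. The same holds for its quotients
\cite[Ch.~IV]{Se}. So each subextension of degree $p$ of $L/L^H$ has an equation
$\xi^p-\xi=\alpha v$ with $\alpha\in k$. The $\alpha$ for which this equation is
solvable in $L$ form a group of order $|H|$. It is stable under $\mu_n$ because
$L/K$ is normal, so it has an $\F_q$-basis $\alpha_1,\dots,\alpha_d$. Then
\begin{equation}\label{AS}
L=L^H(\xi_1,\dots,\xi_d),\qquad \wp(\xi_i)=\alpha_iv .
\end{equation}
Indeed, the field on the right has degree at most $q^d$ over $L^H$, and for
$\lambda\in\F_q$ it contains the root $\sum_{p^j<q}(\lambda\xi_i)^{p^j}$ of
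$\xi^p-\xi=\lambda\alpha_iv$.

The equations \eqref{AS} define a subgroup of $\G_a^{d+1}$ that is finite \'etale
over the $v$-line. It is connected since $[L:L^H]=q^d$. A smooth connected
unipotent group of dimension one is isomorphic to $\G_a$; let $\eta$ be the
resulting coordinate. Then $v$ is a polynomial of degree $q^d$ in $\eta$, so
$L=k((1/\eta))$. The group $\Gamma$ is generated by the translations by
$\F_q^d\times\{0\}$ and the group automorphisms
$(\xi,v)\mapsto(\zeta\xi,\zeta v)$. On $\eta$ these act by translations and by a
faithful character of $\mu_n$. This gives (a).

(b) Scale $\eta$ so that $\eta/\eta'$ has residue class $1$. The set in (b) is
then $V$. Let $L_1$, with coordinate $\eta_1$, have the same data. The
isomorphism $L\to L_1$, $\eta\mapsto\eta_1$, is equivariant, and it induces an
automorphism $z\mapsto z+O(z^2)$ of $K$. Hence $L_1$ is given by \eqref{AS} with
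$v$ replaced by $v(1+O(z))$. This changes $\alpha_iv$ by an element of
$k[[1/v]]=\wp(k[[1/v]])$, so it does not change the extension. \qed

\sectioning{The local family}\label{s2}

\para{The base.}\label{base} Apply \ref{canonical}(a) at $x$ and identify $H$
with $V$. Choose an $\F_q$-line in $V$, and scale $\eta$ so that this line is
$\F_q\subset k$. Put
$$w=\wp(\eta),\qquad u=1/w,\qquad e=nq^{d-1},\qquad
z=P_{\wp(V)}(w)^{-n}=u^e+O(u^{e+1}).$$
The element $z$ is $G_x$-invariant of valuation $|G_x|$, so it is a uniformiser
of $\hat\O_{Y,y}$.

Let $1,a_2,\dots,a_d$ be an $\F_q$-basis of $V$. The equations
$$\wp(\theta_i)=\eps\,\wp(a_i)\qquad(2\leq i\leq d)$$
define a finite \'etale cover of the affine $\eps$-line. Let $M$ be its connected
component through the point $\infty$ given by $\eps=1$, $\theta_i=a_i$. Define an
$\F_q$-linear map $\Theta\colon V\to\O(M)$ by $\Theta(1)=1$ and
$\Theta(a_i)=\theta_i$. Then $\wp(\Theta(a))=\eps\,\wp(a)$ for all $a\in V$. The
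function $\theta_2$ is not constant, since $\wp(a_2)\neq0$.

\para{The surface $\cC$.} Let $S=\Spec\Lambda$ be a connected affine curve, \'etale
over $M$, with a point above $\infty$ that we again call $\infty$. We keep the
relation between $u$ and $z$ and deform the one between $u$ and $\eta$. With
$\tau=1/\eta$, let $\cC\subset\P^1\times\Spec\Lambda[[u]]$ be given in the two
charts by
\begin{equation}\label{comb}
u\,(\eta^q-\eta)=\eps,\qquad u\,(1-\tau^{q-1})=\eps\,\tau^q .
\end{equation}
The group $G_x$ acts on $\cC$ over $\Lambda[[z]]$ by
\begin{equation}\label{action}
\eta\mapsto\zeta\eta+\Theta(a),\qquad w\mapsto\zeta w+\wp(a).
\end{equation}

\para{Proposition.}\label{local} \textsl{(a) Away from $z=0$, the scheme $\cC$ is
a $G_x$-torsor over $\Lambda((z))$. Its fibre at $\infty$ is the local extension
of $\pi$ at $x$, and its quotient by $\F_q\subset H$ is pulled back from
$k((z))$.}

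\textsl{(b) The locus $\tau=0$ is a $G_x$-fixed section over $S$, along which the
complete local rings of $\cC$ are $\hat\O_{S,s}[[\tau]]$. Where $\eps\neq0$, it
is the whole preimage of $z=0$.}

\textsl{(c) The fibre of $\cC$ at a zero of $\eps$ is a projective line crossed
transversally by $q$ formal discs. The line has an inertia group of order
$q^{d-1}$. The stabiliser of each disc acts on it faithfully, and the action is
restrained of type $(n,d-1)$.}

\textsl{(d) $\cC$ is the normalisation, in the torsor of (a), of the blow-up of
$\Spec\Lambda[[z]]$ in the ideal $(z,\eps^e)$.}

\pf (a) Away from $z=0$, $\cC$ is the $\F_q$-torsor $\wp(\eta)=\eps w$ over the
constant $(G_x/\F_q)$-torsor $\Lambda((u))/\Lambda((z))$.

(b) Near $\tau=0$ we have $u=\eps\tau^q/(1-\tau^{q-1})$. Moreover $u=0$ and
$\eps\neq0$ force $\tau=0$.

(c) By \eqref{comb}, the fibre consists of the line $u=0$ and the discs
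$\eta=\lambda$ for $\lambda\in\F_q$. At a zero of $\eps$, the map $\Theta$
specialises to a linear projection $V\to\F_q$. Let $H'$ be its kernel. By
\eqref{action}, $H'$ is the inertia group of the line, and the discs are permuted
transitively. The stabiliser $H'\rtimes\mu_n$ of the disc $\eta=0$ acts on it by
$w\mapsto\zeta w+\wp(a)$, and $\wp$ is injective on $H'$.

(d) The scheme $\cC$ is regular: use (b) along $\tau=0$, and the derivation
$\partial/\partial\eps$ in the first chart. The ideal $(z,\eps^e)\O_\cC$ is
generated by $u^e$ in the first chart and by $\eps^e$ near $\tau=0$. So $\cC$
maps properly to the blow-up. Only the lines in (c) could be contracted, but on
them $\eps^e/z=\wp(\eta)^e$ is not constant. The map is therefore finite. The
torsor is dense in $\cC$, and (d) follows. \qed

\sectioning{From local to global families}\label{s3}

\para{Notation.} Let $S=\Spec\Lambda$ be a smooth connected affine curve with a
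point $\infty$. For $b\in B$ choose a uniformiser $z_b$ of $\hat\O_{Y,b}$, and put
$$U=Y-B,\quad \cU=U\times S,\quad U_b=\Spec k((z_b)),\quad
\cU_b=\Spec\Lambda((z_b)).$$
These schemes are connected and affine. The fibre at $\infty$ and the projection
give a commutative diagram whose rows compose to the identity:
$$\begin{array}{ccccc}
U_b&\longrightarrow&\cU_b&\longrightarrow&U_b\\
\downarrow&&\downarrow&&\downarrow\\
U&\longrightarrow&\cU&\longrightarrow&U.
\end{array}$$
Choose base points in the left column and join their images by paths in $U$. We
obtain the same diagram of fundamental groups. We write $\pr$ for the maps from
the middle column to $\pi_1(U)$. To \textsl{enlarge} $S$ will mean to replace it
by a pointed connected finite \'etale cover.

\para{Lemma.}\label{cohom} \textsl{Let $A$ be a finite $\F_p[\pi_1(U)]$-module.
Then $H^2(\pi_1(\cU),A)=0$. After enlarging $S$, any given classes in the groups
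$H^1(\pi_1(\cU_b),A)$, $b\in B$, are the restrictions of one class in
$H^1(\pi_1(\cU),A)$.}

\pf View $A$ as an \'etale sheaf, and let $F=1\otimes\mathrm{Frob}$ on the vector
bundle $A\otimes\O$. Consider the Artin--Schreier sequence
$$0\longrightarrow A\longrightarrow A\otimes\O
\stackrel{1-F}{\longrightarrow}A\otimes\O\longrightarrow0 .$$
On an affine scheme it shows that $H^2_{\mathrm{et}}(A)=0$, and that $H^1(A)$ is
the cokernel of $1-F$ on global sections. Since $H^2(\pi_1,A)$ injects into
$H^2_{\mathrm{et}}(A)$, the first claim follows.

Extend $A\otimes\O_U$ to a vector bundle $\cE$ on $Y$. After twisting by $-mB$
with $m\gg0$, we have $F\cE\subset\cE(-B)$. Put
$E_b=\cE\otimes\Lambda[[z_b]]$. The map $1-F$ is bijective on $E_b$, with
inverse $\sum_{i\geq0}F^i$. The description of $H^1$ by principal parts gives
$$H^1(Y,\cE)\otimes_k\Lambda=\Big(\bigoplus_bE_b[1/z_b]\Big)\Big/
\Big(\cE(U)\otimes_k\Lambda+\bigoplus_bE_b\Big).$$
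This is the group of $S$-points of the vector group $H^1(Y,\cE)$. The
endomorphism $1-F$ of this connected group has the identity as its differential,
so it is a finite \'etale surjection.

Represent the given classes by $f_b\in E_b[1/z_b]$. After enlarging $S$, the
$S$-point defined by $(f_b)$ lies in the image of $1-F$. This means
$$f_b=f+(1-F)g_b+h_b,\qquad
f\in\cE(U)\otimes\Lambda,\quad g_b\in E_b[1/z_b],\quad h_b\in E_b .$$
As $E_b=(1-F)E_b$, the class of $f$ has the required restrictions. \qed

\para{Proposition.}\label{global} \textsl{Let $N$ be a normal $p$-subgroup of a
finite group $G$. Let $\rho\colon\pi_1(U)\to G$ and
$\rho_b\colon\pi_1(\cU_b)\to G$, for $b\in B$, be continuous homomorphisms.
Suppose that $\rho_b=\rho$ on $\pi_1(U_b)$ and $\rho_b\equiv\rho\circ\pr\bmod N$.
After enlarging $S$, there is a continuous homomorphism
$\tilde\rho\colon\pi_1(\cU)\to G$ that restricts to $\rho$ and to every $\rho_b$,
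with $\tilde\rho\equiv\rho\circ\pr\bmod N$.}

\pf We use induction on $|N|$. If $N=1$, take $\rho\circ\pr$. Otherwise let
$A\neq1$ be the $p$-torsion of the centre of $N$. It is normal in $G$, and $G$
acts on it through $G/N$. By induction there is a solution with values in $G/A$.
The resulting action of $\pi_1(\cU)$ on $A$ factors through $\pr$. By
\ref{cohom}, the solution lifts to a homomorphism $\rho'\colon\pi_1(\cU)\to G$.

Write $\rho=c\cdot\rho'$ on $\pi_1(U)$ and $\rho_b=c_b\cdot\rho'$ on
$\pi_1(\cU_b)$. Here $c$ and $c_b$ are cocycles with values in $A$ that agree on
$\pi_1(U_b)$. By \ref{cohom}, after enlarging $S$, there is a cocycle $c'$ on
$\pi_1(\cU)$ whose restriction to $\pi_1(\cU_b)$ is $c_b+\partial\alpha_b$ for
some $\alpha_b\in A$. Put
$$\tilde c=c'+(c-c'|_{\pi_1(U)})\circ\pr .$$
This cocycle restricts to $c$ on $\pi_1(U)$. On $\pi_1(\cU_b)$ the second summand
equals $-\partial\alpha_b$, because the action on $A$ factors through the
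projection. So $\tilde c$ restricts to $c_b$, and
$\tilde\rho=\tilde c\cdot\rho'$ is a solution. \qed

\sectioning{Proof of Theorem A}\label{s4}

\para{Lemma.}\label{stable} \textsl{Let $Z\to Y$ be a Galois cover of smooth
connected projective curves with branch locus $B$, whose ramification index above
$y$ is divisible by $np$. If $\pi$ is not exceptional, then $Z$ is stable when
its ramification points are marked.}

\pf Otherwise $Z=\P^1$, with at most two ramification points. An automorphism of
order $p$ of $\P^1$ has just one fixed point. If there were two ramification
points, an inertia element of order $p$ would fix both. So there is only one. A
non-trivial automorphism of order prime to $p$ has two fixed points, so $n=1$.
Thus $Y=\P^1$, $B=\{y\}$ and $G_x=H$. The Riemann--Hurwitz formula for $\pi$
now reads
$$2g_X-2=-2|G|+2[G:H](|H|-1)=-2[G:H].$$
Hence $G=H$ and $g_X=0$, that is, $\pi$ is exceptional. \qed

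\para{Proof of part (b).} The group $N\cap G_x$ lies in $H$ and is stable under
$\mu_n$. So we may choose the line of \ref{base} inside $N$. Start with $S=M$ and
$z_y=z$. Let $\cT_y$ be the $G$-torsor on $\cU_y$ induced from \ref{local}(a). For
$b\neq y$, let $\cT_b$ be the pull-back of $X$ to $\cU_b$. All these torsors agree
with $X$ at $\infty$ and are constant modulo $N$. By \ref{global}, after enlarging
$S$, there is a $G$-torsor $\cT$ on $U\times S$ that restricts to $X|_U$ at
$\infty$ and to $\cT_b$ on each $\cU_b$.

The curve $S$ is still \textsl{finite} over the $\eps$-line, so $\eps$ has a zero
on $S$. Call it $0$, and remove the other zeros. Let $\Y$ be the blow-up of
$Y\times S$ in the ideal $(z,\eps^e)$ supported at $(y,0)$. It is normal, and
$\Y_0=Y\cup E$, with local equation $zz'=\eps^e$ at the crossing. Let $\X$ be the
normalisation of $\Y$ in $\cT$. Then $\X$ is flat and projective over $S$, and
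$\X/G=\Y$.

Normalisation commutes with completion of excellent schemes
\cite[IV, 7.8.3]{EGA}, so we know $\X$ everywhere. Above $U\times S$ it is the
torsor $\cT$. Over $\Lambda[[z_b]]$, for $b\neq y$, it is the pull-back of $X$.
Over $\Lambda[[z]]$ it is the $G$-scheme induced from $\cC$, by \ref{local}(d).
Properties (i) and (ii) follow from this and \ref{local}(a),(b). Properties (iii)
and (iv) follow from \ref{local}(c); the horizontal curves have trivial inertia
because $\cT$ is a torsor.

All fibres are reduced and at worst nodal. They are connected, by Stein
factorisation, because $\X_\infty$ is. The ramification points form disjoint
sections in the smooth locus: the constant ones above $b\neq y$, and the
translates of $\tau=0$. Each vertical curve carries $q\geq2$ nodes and one marked
point. On the horizontal curves and the smooth fibres, the special points are the
ramification points, and \ref{stable} applies. This proves (v). \qed

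\medskip

We turn to part (a). If $\pi$ is exceptional, then $G$ is a $p$-group and (b)
applies. So assume that it is not.

\para{A formal deformation.}\label{patch} Let $R=\hat\O_{M,\infty}=k[[t]]$ and
$R_m=R/t^m$. Let $Q$ be the $G$-algebra induced from the $G_x$-algebra
$R[[\tau]]$ of \ref{local}(b). It is finite and free over $R[[z]]$, and a torsor
away from $z=0$. \'Etale algebras lift uniquely along nilpotent thickenings, so
there are compatible equivariant identifications
$$(Q/t^m)[1/z]=\pi_*\O_X\otimes_{\O_Y}R_m((z)).$$
Let $\cA_m$ be the sheaf of those sections of $\pi_*\O_X\otimes_kR_m$, with poles
allowed at $y$, whose expansion at $y$ lies in the lattice $Q/t^m$. Its completion
at $y$ is $Q/t^m$. So it is a locally free $\O_Y\otimes R_m$-algebra with
$G$-action, and $\cA_{m+1}/t^m=\cA_m$.

Coherent sheaves on a projective $R$-scheme are equivalent to compatible systems
of coherent sheaves modulo the $t^m$ \cite[III, 5.1.4]{EGA}. Hence the $\cA_m$
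come from a finite flat cover $\X_R\to Y\times\Spec R$ with $G$-action. Its closed
fibre is $X$, so $\X_R$ is smooth over $R$. Its completion at a closed point of
$Y\times\Spec R$ is $Q$ at $y$ and is constant elsewhere. It is therefore a
$G$-torsor outside $B\times\Spec R$. The preimage of $B\times\Spec R$ is a disjoint
union of sections, one through each ramification point $x'$ of $\pi$.

\para{An algebraic base.} For each $x'$, choose a local equation $f$ of its
section on $\X_R$. We let $f$ agree to first order along the section with a formal
equation: a translate of $\tau$ above $y$ (with $\tau$ itself at $x$), and a
constant uniformiser elsewhere. Let $z_b\in\O_{Y,b}$ now be a uniformiser at
$b=\pi(x')$. The functions
\begin{equation}\label{inv}
\sigma(1/f)-1/f\quad(1\neq\sigma\in G_{x',1}),\qquad z_b/f^{|G_{x'}|}
\end{equation}
restrict on the section to units of $R$. For $b\neq y$ these units lie in $k$. For
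$x'=x$, those of the first kind are the $\Theta(a)$ with $0\neq a\in V$.

All these data are of finite presentation. They descend, with the properties just
listed, to a finitely generated $k$-subalgebra $R'\subset R$
\cite[IV, \S8, 11.2.6, 17.7.8]{EGA}. On the irreducible variety $\Spec R'$, the
ideal $tR\cap R'$ defines a point $\infty$ with fibre $\pi$. Every closed fibre is
a smooth $G$-cover with branch locus $B$ and the same stabilisers as $\pi$. It is
restrained because the functions \eqref{inv} are units on the sections. By
\ref{canonical}(b), its local extensions above $b\neq y$ are those of $\pi$.

Choose an irreducible curve in $\Spec R'$ through $\infty$ on which $\theta_2$ is
not constant. Let $S'$ be its normalisation, and pull the cover back to $S'$.

\para{A singular fibre.} We use the stable reduction theorem \cite{DM},
\cite[Thm.~2.7]{Kn} in the following form. A stable pointed curve over a dense open
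subset of a smooth projective curve extends uniquely to a stable pointed curve over
the whole base, after a finite base change. Its automorphism scheme is finite and
unramified.

By \ref{stable}, after replacing $S'$ by a finite cover, our pointed curve extends
to a stable pointed curve $\X$ over the smooth completion of $S'$. The action of
$G$ extends by uniqueness. The function $\theta_2$ is a non-constant unit on $S'$,
so it vanishes at some boundary point $0$. Over $S=S'\cup\{0\}$, the family
$\X\to\X/G$ satisfies (i), (ii) and (v).

Suppose that $\X_0$ is smooth. Let $x_0$ be the point of $\X_0$ on the section
through $x$, and let $f$ be a local equation of that section at $x_0$. Take
$1\neq\sigma\in H$. It acts non-trivially on $\X_0$: otherwise it would fix every
marked section, and would be trivial because the automorphism scheme is
unramified. Near $x_0$, the fixed scheme of $\sigma$ is the divisor of
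$\sigma f-f$. This divisor does not contain $\X_0$, so it is the closure of its
generic fibre. The marked sections are disjoint, so near $x_0$ it is twice the
section. Hence $\sigma(1/f)-1/f$ is a unit at $x_0$.

On the section, the ratio of two such units does not depend on the choice of $f$.
It follows that $\theta_2=\Theta(a_2)/\Theta(1)$ is a unit at $0$, a
contradiction. This proves part (a). \qed

\sectioning{Covers without a restrained degeneration}\label{s5}

\para{The curves $X_V$.}\label{fermat} Fix $n$ and a prime $\ell\nmid np$. For a
finite $\F_q$-subspace $V\subset k$, let $X_V$ be the smooth projective curve with
function field
$$k(w)\big(\sqrt[\ell]{1-a/w}\ :\ 0\neq a\in V\big).$$
By Kummer theory, this is the largest abelian extension of $k(w)$ of exponent
dividing $\ell$ that is unramified outside $V$. Map $X_V$ to $Y=\P^1$ by
$v=P_V(w)^n$. The extension $k(w)/k(v)$ is Galois, and its group $V\rtimes\mu_n$
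preserves the set $V$. So $X_V\to Y$ is Galois, and its group is an extension
$$1\longrightarrow A\longrightarrow G\longrightarrow V\rtimes\mu_n
\longrightarrow1,\qquad A=(\Z/\ell)^{|V|-1}.$$

Let $b$ and $y$ be the points $v=0$ and $v=\infty$. The cover is \'etale outside
$\{b,y\}$. Above $b$ it is tame, of index $n\ell$ if $V\neq0$. Above $y$ it is
restrained of type $(n,\dim V)$, because $X_V$ is unramified over $w=\infty$.

Let $V'\subset V$ be a subspace, and put $w'=P_{V'}(w)$ and $V''=P_{V'}(V)$. Then
$v=P_{V''}(w')^n$. For $a\in V''$, the divisor of $1-a/w'$ on the $w$-line is
supported on $V$. Hence $X_{V''}\to Y$ is a quotient of $X_V\to Y$. Its group is an
extension of $(V/V')\rtimes\mu_n$ by an $\ell$-group.

\para{Proof of Theorem B.} Take $X=X_V$ with $\dim V=d\geq2$. This cover is not
exceptional. Suppose that it lies in a family with (i)--(v), where the two
constants are any positive multiples of $p$. Let $Z$ be a horizontal curve, meeting
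a vertical curve $C$ at a node $\xi$. Let $\Gamma$ and $J$ be the stabilisers of $Z$
and $\xi$. By (iv), $Z\to Y$ is Galois with group $\Gamma$. The group $J$ preserves
both $Z$ and $C$, and it is an inertia group of $Z\to Y$ above $y$.

\smallskip

(I) \textsl{The order of $J$ is prime to $\ell$, and its index in $G$ is divisible
by $p$.} The group $J$ contains the inertia group of $C$, so $p$ divides $|J|$.
Since $Z$ is restrained, \ref{canonical}(a) presents $J$ as a group of affine
substitutions containing a non-trivial translation. The normal $\ell$-subgroup
$J\cap A$ commutes with the normal $p$-subgroup of translations, so it is trivial.
Hence $\ell\nmid|J|$.

The points of $\X_0$ above $y$ form one $G$-orbit, and each lies on just one
vertical curve. So the stabiliser of $C$ is transitive on those that lie on $C$.
Their number is a multiple of $p$, and therefore so is $[G:J]$.

\smallskip

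(II) \textsl{The cover $Z\to Y$ is \'etale outside $\{b,y\}$, and an inertia group
$I$ above $b$ is also one for $X\to Y$.} The surface $\X$ is normal. By (ii) and
(iv), $\Pi$ is unramified in codimension one over the regular surface
$(Y-\{b,y\})\times S$. By purity of the branch locus \cite[X, 3.1]{SGA1}, it is
\'etale there.

The points of $\X_0$ above $b$ form one orbit, so by (v) they are all marked. The
marked sections are disjoint and permuted by $G$. Hence the stabiliser of such a
point is that of its section, which is an inertia group of $\pi$ above $b$.

\smallskip

(III) \textsl{If the image of $J$ in a quotient $G/D$ has order prime to $p$, then
the images of $I$ and $J$ have the same order.} Let $e_b$ and $e_y$ be these
orders. By (II), the cover $Z/(\Gamma\cap D)\to\P^1$ is tame and \'etale outside
$\{b,y\}$, with ramification indices $e_b$ and $e_y$. If it has degree $m$ and genus
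$g$, then $2g-2=-m/e_b-m/e_y$. This forces $e_b=e_y=m$.

\smallskip

Apply (III) to the quotient $\mu_n$. Since $I$ maps onto $\mu_n$, so does $J$. Hence
the image of $J$ in $V\rtimes\mu_n$ meets $V$ in an $\F_q$-subspace $V'$. By (I),
$J$ contains no Sylow $p$-subgroup of $G$, so $V'\neq V$.

Now consider the quotient $\Gal(X_{V''}/Y)$ of \ref{fermat}. The image of $J$ in
$(V/V')\rtimes\mu_n$ has order $n$. Since $\ell\nmid|J|$, its image in
$\Gal(X_{V''}/Y)$ has order $n$ as well. But $V''\neq0$, so the image of $I$ has
order $n\ell$. This contradicts (III). \qed

\para{Remarks.}\label{remarks} (i) For $p=2$, $n=1$, $V=\F_4$ and $\ell=3$, we
obtain a curve of genus $10$ with a group of order $108$. In the notation of
\cite{CK} it has $t_x=2$ and $s_x=1$, and the constants in (iii) and (iv) are
exactly the printed ones.

(ii) The inertia group of a component of a reduced fibre is a $p$-group. Indeed,
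at a smooth point of the fibre on that component, an inertia element acts
unipotently on the cotangent space of $\X$. If its order is prime to $p$, it acts
trivially on that space and hence on $\X$. So the printed order $nq^d/p$ is
incompatible with (v) whenever $n>1$.

(iii) The gap in \cite{CK} lies between 4.5 and 4.6 there. The global family is
constructed only over an \'etale neighbourhood of the initial point. Its
identification with the local family is then used at an added boundary point, where
it has not been established. In Theorem A(b) the problem does not arise, because
\ref{global} requires only a \textsl{finite} \'etale base change.

(iv) The proof of Satz B of \cite{CK}, on automorphism groups, applies Satz A to
arbitrary $G$. We make no claim about the truth of Satz B itself.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Bo} I.\,I. Bouw, \textsl{Construction of covers in positive
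characteristic via degeneration}, arXiv:0709.2036.

\bibitem{CK} G. Cornelissen and F. Kato, \textsl{Zur Entartung gez\"ugelter
Gruppenoperationen auf Kurven}, arXiv:math/0309003.

\bibitem{CK2} G. Cornelissen and F. Kato, \textsl{Zur Entartung schwach
verzweigter Gruppenoperationen auf Kurven}, J. Reine Angew. Math. \textbf{589}
(2005), 201--236.

\bibitem{DM} P. Deligne and D. Mumford, \textsl{The irreducibility of the space of
curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \textsl{\'El\'ements de
g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES, 1961--1967.

\bibitem{SGA1} A. Grothendieck, \textsl{Rev\^etements \'etales et groupe
fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ha} D. Harbater, \textsl{Moduli of $p$-covers of curves}, Comm. Algebra
\textbf{8} (1980), 1095--1122.

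\bibitem{HS} D. Harbater and K. Stevenson, \textsl{Patching and thickening
problems}, J. Algebra \textbf{212} (1999), 272--304.

\bibitem{HKLP} R.\,A. Hidalgo, A. Kontogeorgis, M. Leyton-\'Alvarez and
P. Paramantzoglou, \textsl{Automorphisms of the generalized Fermat curves},
arXiv:1409.3063.

\bibitem{Kn} F. Knudsen, \textsl{The projectivity of the moduli space of stable
curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{Pr} R. Pries, \textsl{Families of wildly ramified covers of curves},
Amer. J. Math. \textbf{124} (2002), 737--768.

\bibitem{Se} J.-P. Serre, \textsl{Corps locaux}, Hermann, Paris, 1962.

\bibitem{Zh} J. Zhang, \textsl{Moduli of certain wild covers of curves},
arXiv:1904.03763.

\end{thebibliography}
\end{small}

\end{document}
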